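\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Po{\operatorname{Po}}
\newcommand\pto{\overset{\mathrm p}{\longrightarrow}}
\newcommand\op{o_{\mathrm p}}
\newcommand\ka{\kappa}
\newcommand\kM{\kappa^{>M}}
\newcommand\eps{\varepsilon}
\newcommand\hchi{\widehat\chi}
\newcommand\hmu{\widehat\mu}
\newcommand\hT{\widehat T}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cS{\mathcal S}
\newcommand\bp{\mathfrak X_\kappa}
\newcommand\dd{\,\mathrm d}
\newcommand\one{\mathbf 1}
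\newcommand\dcut{\delta_\square}
\newcommand\norm[1]{\|#1\|}
\newcommand\ess[1]{\|#1\|_{\mathrm e}}

\begin{document}
\title[Convergence of the susceptibility]{Convergence of the susceptibility in inhomogeneous random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C80, 60C05}

\begin{abstract}
Janson and Riordan gave sufficient conditions for the susceptibility of an inhomogeneous random graph to converge to the value predicted by the associated branching process. For the susceptibility outside the giant component they assumed boundedness or compactness, and they left open whether, with independent vertex types, any such assumption is needed. We show that one is. We then find a necessary and sufficient condition for convergence, valid for unbounded kernels and for moments of every order. We also give three explicit criteria, and show in what sense each is best possible.
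\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a graph with $n$ vertices, let $\cC_1,\cC_2,\dots$ be its components in decreasing order of size, and let $\cC(v)$ be the component containing $v$. For real $m\ge1$ put
\[
 \chi_m(G):=\frac1n\sum_v|\cC(v)|^m=\frac1n\sum_{i\ge1}|\cC_i|^{m+1},
 \qquad
 \hchi_m(G):=\frac1n\sum_{i\ge2}|\cC_i|^{m+1}.
\]
Then $\chi:=\chi_1$ is the \emph{susceptibility}, and $\hchi:=\hchi_1$ is the \emph{modified susceptibility}, which is the quantity of interest when there is a giant component.

The susceptibility of $G(n,p)$ was studied by Durrett \cite{Durrett} and, in greater detail, by Janson and Luczak \cite{JL}. Spencer and Wormald \cite{SW} used $\chi$ to locate the phase transition in certain graph processes, and Janson \cite{Jdeg} treated graphs with given degrees. Our starting point is the work of Janson and Riordan \cite{JR} on the inhomogeneous random graphs of Bollob\'as, Janson and Riordan \cite{BJR,cut}. In these graphs $G_n$, the edge $ij$ is present with probability $\min(a_{ij}/n,1)$, the matrices $(a_{ij})$ converge to a kernel $\ka$, and the neighbourhood of a typical vertex resembles a branching process $\bp$; see Section~\ref{Sprel}. The natural candidates for the limits of $\chi_m(G_n)$ and $\hchi_m(G_n)$ are
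\[
 \chi_m(\ka):=\E|\bp|^m,\qquad \hchi_m(\ka):=\E\bigl(|\bp|^m;\,|\bp|<\infty\bigr).
\]
Theorems 4.7--4.9 of \cite{JR} confirm this for $m=1$ in three cases:
\begin{enumerate}
\item[(a)] for $\chi$, and if $\ka$ is irreducible also for $\hchi$, when the $a_{ij}$ are uniformly bounded;
\item[(b)] for $\chi$, when $a_{ij}=\ka(x_i,x_j)$ with i.i.d.\ types $x_i$;
\item[(c)] for $\hchi$, when the types are i.i.d., $\ka$ is irreducible and supercritical, and the integral operator $T_\ka$ is compact.
\end{enumerate}
Janson and Riordan note that in (c) compactness is used only to make a certain series converge, and they leave open whether any hypothesis of this kind is necessary. They also suggest that similar results hold for $m>1$.

We show that (c) is false if the hypothesis is simply dropped. In Example~\ref{Emain} the kernel is irreducible and has the same branching process as $G(n,c/n)$, yet $\hchi(G_n)$ grows almost linearly in $n$.

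Our main result, Theorem~\ref{Tmain}, says exactly when convergence holds. Fix any $M$, and call an edge $ij$ \emph{heavy} if $a_{ij}>M$. Let $\ka$ be irreducible and supercritical. If $\hchi_m(\ka)=\infty$, convergence is automatic. Otherwise $\hchi_m(G_n)\pto\hchi_m(\ka)$ if and only if
\begin{equation}\label{crit}
 \frac1n\sum_{B:\,|B|>K_n}|B|^{m+1}\pto0\qquad\text{whenever }K_n\to\infty,
\end{equation}
where $B$ runs over those components of the graph of heavy edges that lie outside $\cC_1(G_n)$. The criterion for $\chi_m$ is the same, without the restriction on $B$. No boundedness or compactness is assumed, and the types need not be independent. Result (a) is the case in which there are no heavy edges.

We also give three criteria that do not mention a random graph.
\begin{enumerate}
\item[(1)] If $\max a_{ij}=o(n^{1/4})$, then $\chi(G_n)\pto\chi(\ka)$ if and only if an explicit matrix series tends to $\chi(\ka)$ (Theorem~\ref{Tsmall}). The exponent $1/4$ is optimal.
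\item[(2)] In (c), compactness may be replaced by the condition that $\chi(\ka\one_{\{\ka>M\}})<\infty$ for some $M$. On an atomless type space this is necessary and sufficient for a finite limit that is stable under approximation of $\ka$ from below (Theorem~\ref{Tiid}). It holds when $T_\ka$ has essential norm less than $1$, and this constant is optimal.
\item[(3)] Given $0<\psi\le1$ on $[0,1]$, convergence of $\hchi_m$ holds in the i.i.d.\ case for all supercritical kernels with $\ka(x,y)\ge\psi(x)\psi(y)$ if and only if $\int\psi^{-m}<\infty$ (Corollary~\ref{Cbelow} and Example~\ref{Ebelow}).
\end{enumerate}
For $m>1$ we find that (a) and (b) remain true, while (c) does not (Example~\ref{Ehigher}).

\begin{remark}
Our results concern convergence in probability. For one fixed unbounded kernel, the exact criterion is \eqref{crit}; we do not have an equivalent test in the form of an integral. Remark~\ref{Rplant} explains why, for general matrices, some reference to the heavy graph is to be expected.
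\end{remark}

\begin{remark}
Several of our tools are borrowed. Growing a random graph from an initial graph, whose components act as weighted vertices, is a device used in \cite{SW,JS,RW}. The step from one small generation to geometric decay is modelled on the finite-size criteria of Hammersley \cite{Ham} and Simon \cite{Simon}. The removal of the giant component follows \cite{dual}. What is new in the proof of Theorem~\ref{Tmain} is that the small generation is obtained from local convergence alone, so that no spectral information is required.
\end{remark}

\section{Preliminaries}\label{Sprel}

Unspecified limits are as $n\to\infty$, and \emph{whp} means with probability tending to $1$. Ties between components of equal size are broken by a fixed ordering of the subsets of $[n]$.

\subsection{The random graphs}
A \emph{kernel} on a probability space $(\cS,\mu)$ is a symmetric integrable function $\ka:\cS^2\to[0,\infty)$. It is \emph{irreducible} unless it vanishes a.e.\ on $E\times(\cS\setminus E)$ for some $E$ with $0<\mu(E)<1$. We write $\kM:=\ka\one_{\{\ka>M\}}$.

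Let $A_n=(a_{ij})$ be a symmetric non-negative $n\times n$ matrix, possibly random. Given $A_n$, the graph $G(A_n)$ on $[n]$ has independent edges, $ij$ being present with probability $\min(a_{ij}/n,1)$. We regard $A_n$ as a kernel on $[n]$ with the uniform measure. The cut distance $\dcut$ between two kernels is the infimum, over couplings of their spaces, of $\sup_{|f|,|g|\le1}|\iint f(x)W(x,y)g(y)|$, where $W$ is their difference. Unless we say otherwise,
\[
 G_n=G(A_n),\qquad\text{where }\dcut(A_n,\ka)\pto0 .
\]
In the \emph{i.i.d.\ case} we take independent types $x_1,\dots,x_n$ with law $\mu$, put $a_{ij}=\ka(x_i,x_j)$ for $i\ne j$ and $a_{ii}=0$, and write $G(n,\ka)$ for the graph. If $\norm{\ka_n-\ka}_1\to0$, then $G(n,\ka_n)$ is an instance of $G_n$, and so are the graphs on general vertex spaces of \cite{BJR}; see \cite{cut} and \cite[Section 2.1]{JR}.

\subsection{The branching process}
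In $\bp$ the root has a type with law $\mu$, and the children of a particle of type $x$ form a Poisson process with intensity $\ka(x,y)\dd\mu(y)$. Let $\rho_k:=\P(|\bp|=k)$, let $\rho(\ka)$ be the survival probability, and let $\rho(x)$ be the survival probability when the root has type $x$. Put $T_\ka f(x):=\int\ka(x,y)f(y)\dd\mu(y)$. We write $\norm{T_\ka}$ for the norm of $T_\ka$ on $L^2(\mu)$ and $\ess{T_\ka}$ for its essential norm, that is, its distance from the compact operators; both are infinite if $T_\ka$ is unbounded.

By \cite{BJR}, we have $\rho=1-e^{-T_\ka\rho}$, and $\rho(\ka)>0$ exactly when $\norm{T_\ka}>1$; such a kernel is \emph{supercritical}. Conditioning on extinction replaces $\mu$ in the offspring intensity by $\dd\hmu:=(1-\rho)\dd\mu$. We call the result the \emph{dual} process, and put $\hT f:=T_\ka((1-\rho)f)$. By \cite[Lemma 3.1]{JR},
\begin{equation}\label{series}
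 \chi(\ka)=\sum_{j\ge0}\int T_\ka^j1\dd\mu,\qquad
 \hchi(\ka)=\sum_{j\ge0}\int \hT^j1\dd\hmu .
\end{equation}
Thus $\chi(\ka)$ is the total \emph{weight} of all paths $(x_0,\dots,x_j)$ in $\cS$, the weight of a set of paths being the integral over it of $\prod_{i=1}^j\ka(x_{i-1},x_i)$.

\subsection{Small and large components}
Let $N_k(G)$ be the number of vertices in components of order $k$. We use two results from \cite{cut}, recalled in \cite[Sections 2.4 and 2.5]{JR}. For each fixed $k$,
\begin{equation}\label{Nk}
 N_k(G_n)/n\pto\rho_k ,
\end{equation}
and if $\ka$ is irreducible, then
\begin{equation}\label{giant}
 |\cC_1(G_n)|/n\pto\rho(\ka),\qquad |\cC_2(G_n)|/n\pto0 .
\end{equation}

For a family $\cB$ of disjoint subsets of $[n]$, let
\[
 \tau_K(\cB):=\frac1n\sum_{B\in\cB,\ |B|>K}|B|^{m+1}.
\]
A sequence of random families $\cB_n$ is \emph{$m$-tame} if $\tau_{K_n}(\cB_n)\pto0$ whenever $K_n\to\infty$. This property is preserved if we discard some of the sets or split them into smaller ones. The next lemma is a variant of \cite[Theorem 4.1]{JR}.

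\begin{lemma}\label{Ltame}
For each $b<\chi_m(\ka)$, whp $\chi_m(G_n)>b$. If $\chi_m(\ka)<\infty$, then $\chi_m(G_n)\pto\chi_m(\ka)$ if and only if the components of $G_n$ are $m$-tame. Both statements hold for $\hchi_m$, with the largest component omitted.
\end{lemma}

\begin{proof}
By \eqref{Nk}, $n^{-1}\sum_v(|\cC(v)|\wedge K)^m\pto\E(|\bp|\wedge K)^m$, which gives the lower bound for $\chi_m$. The contribution to $\chi_m(G_n)$ or $\hchi_m(G_n)$ from components of order at most $K$ tends in probability to $\sum_{k\le K}k^m\rho_k$. Hence it tends to $\hchi_m(\ka)$ for every $K=K_n$ that tends to infinity slowly enough. The remaining contribution is $\tau_{K_n}$, and $\tau_K$ is decreasing in $K$. This proves the other assertions, since $\chi_m(\ka)=\hchi_m(\ka)$ when $\chi_m(\ka)<\infty$.
\end{proof}

\section{Branching processes}

This section contains three lemmas on the condition
\begin{equation}\label{U}
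 \chi(\kM)<\infty\quad\text{for some }M .
\end{equation}
They are needed only in Section~\ref{SSiid}.

\begin{lemma}\label{Less}
As $M\to\infty$, $\norm{T_{\kM}}$ decreases to $\ess{T_\ka}$. Hence \eqref{U} holds if $\ess{T_\ka}<1$, and fails if $\ess{T_\ka}>1$.
\end{lemma}

\begin{proof}
Write $T_M:=T_{\kM}$. Since $T_\ka-T_M$ has a bounded kernel, it is compact, so $\norm{T_M}\ge\ess{T_\ka}$. For the converse we may assume that $T_\ka$ is bounded. Then $\norm{T_M1}_2\to0$ by dominated convergence; choose $s_M\to\infty$ with $s_M\norm{T_M1}_2\to0$. Given any unit vectors $f_M\ge0$, the functions $g_M:=f_M\one_{\{f_M>s_M\}}$ are supported on sets of measure at most $s_M^{-2}$, so they tend weakly to $0$. Therefore
\[
 \norm{T_Mf_M}_2\le s_M\norm{T_M1}_2+\norm{T_\ka g_M}_2\le\ess{T_\ka}+o(1).
\]
Finally, $\chi(\kM)$ is finite if $\norm{T_M}<1$, by \eqref{series}, and infinite if $\kM$ is supercritical.
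\end{proof}

\begin{lemma}\label{Lfinite}
If $\ka$ is irreducible and supercritical and \eqref{U} holds, then $\hchi(\ka)<\infty$.
\end{lemma}

\begin{proof}
The equation $\rho=1-e^{-T_\ka\rho}$ and irreducibility give $0<\rho<1$ a.e. Put $w:=\rho/(1-\rho)$ and $g:=w+\log(1-\rho)>0$. Then $\hT w=T_\ka\rho=w-g$, so $\sum_j\hT^jg\le w$. Let $u_J:=\sum_{j\le J}\hT^j1$ and $s_J:=\int u_J\dd\hmu$, with $s_{-1}:=0$. By symmetry,
\[
 \int gu_J\dd\hmu\le\int w\dd\hmu\le1 .
\]
The function $h:=\sum_jT_{\kM}^j1$ is integrable by \eqref{U}. Cutting each path at its first step with $\ka\le M$, if there is one, gives $u_J\le h\,(1+Ms_{J-1})$. In particular every $s_J$ is finite. Choose $\eps>0$ so that $\eta:=\int_{\{g<\eps\}}h\dd\mu$ satisfies $\eta M\le1/2$. Integrating $u_J$ separately over $\{g\ge\eps\}$ and $\{g<\eps\}$, we obtain $s_J\le\eps^{-1}+\eta+s_J/2$. So $s_J$ is bounded, and \eqref{series} applies.
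\end{proof}

The last lemma shows that a failure of \eqref{U} is visible on small sets of types.

\begin{lemma}\label{Llocal}
Suppose that $\mu$ is atomless and that \eqref{U} fails. Then for every $\delta>0$,
\[
 \sup_{\mu(F)\le\delta}\chi(\ka\one_{F\times F})=\infty .
\]
\end{lemma}

\begin{proof}
By monotone convergence we can choose $M_1<M_2<\cdots$ and integers $J_i$ so that, for the kernel $\ka\one_{\{M_i<\ka\le M_{i+1}\}}$, the paths of length at most $J_i$ have weight more than $2$. Multiplying these kernels by suitable constants less than $1$, we obtain kernels $\ka_i$ with
\[
 \sum_i\ka_i\le\ka,\qquad \int u_i\dd\mu=2,\quad\text{where }u_i:=\sum_{j\le J_i}T_{\ka_i}^j1 .
\]
Fix an integer $R$. Since $\sum_{r\ge1}2^r\mu\{u_i>2^r\}\le2\int u_i\dd\mu=4$, there is an $s\in\{2,4,\dots,2^R\}$ such that $E_i:=\{u_i>s\}$ has measure at most $4/(Rs)$ for infinitely many $i$.

Let $W_\ka(E)$ be the weight of the paths of length at least $1$ whose interior points all lie in $E$. Cut each non-trivial path counted by $\int u_i\dd\mu$ at its first point outside $E_i$ after the start, or at its end if there is no such point. The possible continuations have weight at most $s$, so
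\[
 1=\int(u_i-1)\dd\mu\le s\,W_{\ka_i}(E_i).
\]
Let $E$ be the union of $\lfloor\delta Rs/8\rfloor$ of the sets $E_i$ of measure at most $4/(Rs)$. Then $\mu(E)\le\delta/2$ and, summing over these $i$,
\[
 W_\ka(E)\ge\sum_iW_{\ka_i}(E_i)\ge\delta R/8-1 .
\]
Divide $\cS$ into $q:=\lceil4/\delta\rceil$ parts of equal measure. For some parts $D$ and $D'$, the paths starting in $D$ and ending in $D'$ contribute at least $W_\ka(E)/q^2$. They lie in $F:=E\cup D\cup D'$, and $\mu(F)\le\delta$. Now let $R\to\infty$.
\end{proof}

\section{Main results}\label{Smain}

Fix $m\ge1$ and $M\ge0$. A \emph{blob system} on $[n]$ consists of a set $V\subseteq[n]$, a partition of $V$ into \emph{blobs}, and numbers $p_{ij}=p_{ji}\le M/n$ for distinct $i,j\in V$. Each pair $ij$ is made a \emph{light edge}, independently, with probability $p_{ij}$. Merging blobs along light edges produces the \emph{clusters}. Let $B(v)$ and $D(v)$ be the blob and the cluster containing $v$; both are empty if $v\notin V$.

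We start with the key lemma.

\begin{lemma}\label{Lkey}
Take a deterministic blob system for each $n$ in an infinite set, and let $v$ be uniform on $[n]$. Suppose that $|B(v)|^m$ is uniformly integrable, and that for some $X<\infty$,
\[
 \limsup_{n\to\infty}\E(|D(v)|\wedge K)^m\le X\qquad\text{for every }K .
\]
Then $|D(v)|^m$ is uniformly integrable.
\end{lemma}

\begin{proof}
We may assume that $M\ge1$ and $n\ge2M$. If $Y_1,Y_2,\dots\ge0$ are i.i.d.\ and independent of $N$, then Minkowski's inequality, applied conditionally on $N$, gives
\begin{equation}\label{mink}
 \norm{Y_1+\dots+Y_N}_m\le\norm N_m\norm{Y_1}_m .
\end{equation}
Apply this with $N\one_{\{N>K\}}$ in place of $N$, and with $Y_i\one_{\{Y_i>K\}}$ in place of $Y_i$. It follows that if $N^m$ and $Y_1^m$ range over uniformly integrable families, then so does $(Y_1+\dots+Y_N)^m$.

Put $\lambda_{ij}:=-\log(1-p_{ij})\le2M/n$, with $\lambda_{ij}:=0$ if $i=j$ or $j\notin V$. Consider a branching process whose particles are labelled by vertices, the root having label $v$. A particle labelled $w$ has mass $|B(w)|$, and for each $i\in B(w)$ and $j\in[n]$, independently, it has $\Po(\lambda_{ij})$ children labelled $j$. Let $Z_t$ be the mass of generation $t$, and let $Z:=\sum_tZ_t$.

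We use this process to explore $D(v)$, starting with $B(v)$. Take the discovered vertices $i$ in turn, and for each run through $j=1,\dots,n$. If $j$ is still undiscovered, then $ij$ has not been tested before. We declare it a light edge if the pair $(i,j)$ produces a child, which has probability $p_{ij}$; in that case we discover $B(j)$ and associate it with one such child. Thus $|D(v)|\le Z$. A particle is missed only if a pair $(i,j)$ with $j$ already discovered produces a child, or if some pair produces two. The probability that this happens while fewer than $K$ vertices have been discovered is at most $2MK^2/n+Kn(2M/n)^2=o(1)$. Hence
\begin{equation}\label{ZK}
 \limsup_{n\to\infty}\E(Z\wedge K)^m\le X\qquad\text{for every }K .
\end{equation}

Given generation $t$, the labels in the next generation form a Poisson process on $[n]$ with intensity at most $2MZ_t/n$ at each point. They can therefore be included among $N_t$ independent uniform labels, where $N_t$ is a sum of $Z_t$ independent $\Po(2M)$ variables. Consequently, for all $t,r\ge0$,
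\begin{equation}\label{dom}
 Z_{t+1+r}\ \text{is stochastically at most a sum of $N_t$ independent copies of $Z_r$.}
\end{equation}
Taking $r=0$ and using induction, we see that $Z_t^m$ is uniformly integrable for each fixed $t$.

Let $\beta:=\norm{\Po(2M)}_m$, and fix $L$ so large that $\beta\bigl((X+1)/(L+1)\bigr)^{1/m}\le1/2$. Since $(Z_0+\dots+Z_L)^m$ is uniformly integrable, \eqref{ZK} shows that for large $n$,
\[
 \sum_{t=0}^L\E Z_t^m\le\E(Z_0+\dots+Z_L)^m\le X+1 .
\]
So there is an $\ell=\ell(n)\le L$ with $\beta\norm{Z_\ell}_m\le1/2$. By \eqref{dom} and two applications of \eqref{mink}, $\norm{Z_{\ell+1+r}}_m\le\frac12\norm{Z_r}_m$ for every $r$. Thus for all large $n$ and all $t$,
\[
 \norm{Z_t}_m\le(X+1)^{1/m}\,2^{-\lfloor t/(L+1)\rfloor}.
\]
The series $\sum_tZ_t$ therefore converges in $L^m$ uniformly in $n$. The $m$th power of each partial sum is uniformly integrable, so the same is true of $Z^m$, and hence of $|D(v)|^m$.
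\end{proof}

We need a version in which the blob system is itself random, the light edges being sampled afterwards.

\begin{lemma}\label{Lrandom}
Suppose that the blobs of a sequence of random blob systems are $m$-tame, and that for some $X<\infty$ and every fixed $K$,
\[
 Y_K:=\frac1n\sum_v(|D(v)|\wedge K)^m\le X+\op(1).
\]
Then the clusters are $m$-tame.
\end{lemma}

\begin{proof}
Let $\cB_n$ and $\mathcal D_n$ be the families of blobs and clusters, and fix $\eta>0$ and $K_n\to\infty$. Since $\cB_n$ is $m$-tame and $\tau_K(\cB_n)=0$ for $K\ge n$, there are $k_1,k_2,\dots$ with $\sup_n\P(\tau_{k_j}(\cB_n)>1/j)\le\eta2^{-j}$. Since $Y_K\le K^m$, its conditional expectation given the system is also at most $X+\op(1)$. So if $K_n'\to\infty$ slowly enough, then whp the conditional expectation of $Y_{K_n'}$ is at most $X+1$.

Let $\Omega_n$ be the set of systems with this last property and with $\tau_{k_j}(\cB_n)\le1/j$ for all $j$. It has probability at least $1-\eta-o(1)$. Any sequence of systems chosen from the sets $\Omega_n$ satisfies the hypotheses of Lemma~\ref{Lkey}. Hence the conditional expectation of $\tau_{K_n}(\mathcal D_n)$ tends to $0$ uniformly on $\Omega_n$. The result follows by Markov's inequality, as $\eta$ is arbitrary.
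\end{proof}

\begin{theorem}\label{Tmain}
Let $G_n=G(A_n)$ with $\dcut(A_n,\ka)\pto0$, and fix $m\ge1$ and $M\ge0$. Let $H_n$ be the spanning subgraph of $G_n$ formed by the edges $ij$ with $a_{ij}>M$.
\begin{enumerate}
\item[(i)] Suppose that $\chi_m(\ka)<\infty$. Then $\chi_m(G_n)\pto\chi_m(\ka)$ if and only if the components of $H_n$ are $m$-tame.
\item[(ii)] Suppose that $\ka$ is irreducible and supercritical, and $\hchi_m(\ka)<\infty$. Then $\hchi_m(G_n)\pto\hchi_m(\ka)$ if and only if the components of $H_n$ outside $\cC_1(G_n)$ are $m$-tame.
\end{enumerate}
The same holds for any decomposition $G_n=H_n\cup L_n$ such that, given $A_n$ and $H_n$, the edges of $L_n$ are independent and have probabilities at most $M/n$.
\end{theorem}

Recall from Lemma~\ref{Ltame} that convergence always holds when the limit is infinite.

\begin{proof}
We treat a general decomposition, and let $\cF_n$ be the $\sigma$-field generated by $A_n$ and $H_n$. Necessity follows from Lemma~\ref{Ltame}, since the components of $H_n$ refine those of $G_n$. We turn to sufficiency.

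(i): Take $V=[n]$, the components of $H_n$ as blobs, and the edges of $L_n$ as light edges. The clusters are the components of $G_n$, and $Y_K\pto\E(|\bp|\wedge K)^m\le\chi_m(\ka)$ by \eqref{Nk}. Now apply Lemmas \ref{Lrandom} and~\ref{Ltame}.

(ii): Let $\delta:=\rho(\ka)/2$ and condition on $\cF_n$. Let $S$ be a union of components of $H_n$ with $|S|\ge\delta n$. Let $\cE_S$ be the event that $S$ is a component of $G_n$, and let $\pi(S)$ be the conditional probability that $G_n-S$ has a component of order at least $\delta n$. The event $\cE_S$ and the graph $G_n-S$ depend on disjoint sets of edges of $L_n$. There are at most $1/\delta$ components of order at least $\delta n$, so
\[
 \sum_S\P(\cE_S\mid\cF_n)\,\pi(S)\le\delta^{-1}\P\bigl(|\cC_2|\ge\delta n\mid\cF_n\bigr).
\]
By \eqref{giant}, it follows that $\E\bigl(\pi(\cC_1);|\cC_1|\ge\delta n\bigr)\to0$, and whp $|\cC_1|\ge\delta n$.

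Given $\cF_n$ and that $\cC_1$ has vertex set $S$, the edges of $L_n$ outside $S$ have their original product law, conditioned on an event of probability at least $1-\pi(S)$. Consider the random blob system in which $V=[n]\setminus\cC_1$, the blobs are the components of $H_n$ in $V$, and the light edges are sampled afresh from this product law. By what we have just shown, it can be coupled with $G_n$ so that whp its clusters are $\cC_2,\cC_3,\dots$. Then \eqref{Nk} and \eqref{giant} give
\[
 Y_K\pto\sum_{k<\infty}(k\wedge K)^m\rho_k\le\hchi_m(\ka),
\]
and Lemmas \ref{Lrandom} and~\ref{Ltame} complete the proof.
\end{proof}

If $\ka$ is not supercritical, then by Lemma~\ref{Ltame} convergence of $\chi_m(G_n)$ implies that of $\hchi_m(G_n)$. Taking $M$ so large that $H_n$ has no edges, we obtain \cite[Theorem 4.7]{JR} for all orders.

\begin{corollary}
If the matrices $A_n$ are uniformly bounded, then for every $m\ge1$ we have $\chi_m(G_n)\pto\chi_m(\ka)$ and, if $\ka$ is irreducible, $\hchi_m(G_n)\pto\hchi_m(\ka)$.\qed
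\end{corollary}

\begin{remark}\label{Rplant}
Let $F_n$ be any graph with $o(n)$ vertices and $o(n)$ edges, and let $0<p\le1$. Replace $|F_n|$ rows and columns of $A_n$ by $np$ times the adjacency matrix of $F_n$, padded with zeros. The limit kernel is unchanged, but $G_n$ now contains bond percolation on $F_n$ as a union of components. So any criterion valid for all matrices must decide the size of the clusters in an arbitrary percolation problem, for example on a box in $\mathbb Z^3$.
\end{remark}

\subsection{Matrices with moderate entries}
When the entries are not too large, there is a deterministic criterion for $\chi$. Viewing $A_n$ as a kernel, we have by \eqref{series}
\[
 \chi(A_n)=\frac1n\sum_{j\ge0}\one^{\mathsf T}(A_n/n)^j\one\in[1,\infty].
\]

\begin{theorem}\label{Tsmall}
Let $A_n$ be any deterministic matrices with $\max a_{ij}=o(n^{1/4})$, and let $z\in[1,\infty]$. Then $\chi(G(A_n))\pto z$ if and only if $\chi(A_n)\to z$. In particular, if $\dcut(A_n,\ka)\to0$, then $\chi(G_n)\pto\chi(\ka)$ if and only if $\chi(A_n)\to\chi(\ka)$.
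\end{theorem}

\begin{proof}
Suppose first that $\chi(A_n)=O(1)$. Let $P:=A_n/n$, with largest entry $p$, and put
\[
 g:=\sum_{j\ge1}P^j,\qquad u:=(I+g)\one,\qquad s:=\sum_xu_x=n\chi(A_n),\qquad b:=1+ps .
\]
Then $b^4=o(n)$. From $u=\one+Pu$ and $g=(I+g)P$ we get $u_x\le b$ and $g_{xy}=g_{yx}\le pu_x$. Let $Q:=\sum_i|\cC_i|^2$ be the number of ordered pairs of vertices in the same component.

Give a walk the product of the entries of $P$ along it as its weight. The total weight is $s$, so $\E Q\le s$. The walks that repeat a vertex have weight at most $\sum_xu_x^2g_{xx}\le pb^2s\le b^3$. If a path $\gamma$ in the graph is not the only path between its ends, then two distinct vertices $x,y$ of $\gamma$ are joined by a path sharing no edge with $\gamma$. The expected number of such $\gamma$ is thus at most
\[
 \sum_{x,y}u_xg_{xy}^2u_y\le p^2\Bigl(\sum_xu_x^2\Bigr)^2\le p^2b^2s^2\le b^4 .
\]
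Hence $s-2b^4\le\E Q\le s$.

Conditioning on the component of one vertex shows that the probability that two given pairs are connected, in different components, is at most the product of their connection probabilities. So $\operatorname{Var}Q\le\E\sum_i|\cC_i|^4$. Four connected vertices are joined by five edge-disjoint paths, possibly trivial, arranged as a tree in one of three ways; this is the tree-graph bound of \cite{AN}. It gives
\[
 \operatorname{Var}Q\le3\sum_{x,y}u_x^2(I+g)_{xy}u_y^2\le3(b^3s+pb^3s^2)\le6b^4s=o(n^2).
\]
Therefore $\chi(G(A_n))-\chi(A_n)\pto0$.

In general, fix $y>1$. By the Perron--Frobenius theorem, $\lambda\mapsto\chi(\lambda A_n)$ increases continuously from $1$, with values in $[1,\infty]$. So when $\chi(A_n)>y$ there is a $\lambda_n<1$ with $\chi(\lambda_nA_n)=y$. Since $\chi$ increases when edges are added, the first case gives $\chi(G(A_n))\wedge y-\chi(A_n)\wedge y\pto0$. As $y$ is arbitrary, the theorem follows.
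\end{proof}

\subsection{The i.i.d.\ case}\label{SSiid}
We begin by extending the convergence in probability in \cite[Theorem 4.8]{JR} to all orders.

\begin{lemma}\label{Ldom}
For any kernel $\ka$ and any vertex $v$ of $G(n,\ka)$, we have $\P(|\cC(v)|>K)\le2\P(|\bp|>K)$ for all $K$. Consequently, $\chi_m(G(n,\ka))\pto\chi_m(\ka)$ for every $m\ge1$.
\end{lemma}

\begin{proof}
Form a graph on $v$ and $N\sim\Po(n)$ further vertices, with i.i.d.\ types and edge probabilities $\min(\ka/n,1)$. As we explore the component of $v$, the undiscovered types always form a Poisson process with intensity at most $n\mu$. The size of this component is therefore stochastically at most $|\bp|$. With probability at least $1/2$ we have $N\ge n-1$, and given this the first $n$ vertices span a copy of $G(n,\ka)$. This proves the inequality. If $\chi_m(\ka)<\infty$, it shows that $|\cC(v)|^m$ is uniformly integrable, so the components are $m$-tame. Now use Lemma~\ref{Ltame}.
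\end{proof}

Say that kernels $\ka_n$ \emph{approximate $\ka$ from below} if $\ka_n\le\ka$ and $\norm{\ka_n-\ka}_1\to0$. The constant sequence $\ka_n=\ka$ is included.

\begin{theorem}\label{Tiid}
Let $\ka$ be irreducible and supercritical.
\begin{enumerate}
\item[(i)] If $\chi_m(\kM)<\infty$ for some $M$, then $\hchi_m(G(n,\ka_n))\pto\hchi_m(\ka)$ whenever $\ka_n$ approximates $\ka$ from below. For $m=1$ the limit is finite, and the hypothesis holds if $\ess{T_\ka}<1$.
\item[(ii)] If $\mu$ is atomless and $\chi(\kM)=\infty$ for every $M$, then there are $\ka_n$ approximating $\ka$ from below with $\hchi(G(n,\ka_n))\pto\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i): The graph $H_n$ of Theorem~\ref{Tmain} may be taken to be a subgraph of $G(n,\kM)$, whose components are $m$-tame by Lemma~\ref{Ldom}. So Theorem~\ref{Tmain}(ii), or Lemma~\ref{Ltame} if $\hchi_m(\ka)=\infty$, gives convergence. The statements for $m=1$ are Lemmas \ref{Lfinite} and~\ref{Less}.

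(ii): By Lemma~\ref{Llocal}, choose $F_k$ with $\mu(F_k)\le1/k$ and $\chi(\ka\one_{F_k\times F_k})>k+1$. Let $k=k(n)\to\infty$ so slowly that whp $\chi(G(n,\ka\one_{F_k\times F_k}))>k+1$; this is possible by Lemma~\ref{Ltame}. Let $\ka_n$ be $0$ when exactly one of its arguments lies in $F_k$, and equal to $\ka$ otherwise. These kernels approximate $\ka$ from below. In $G(n,\ka_n)$ the vertices with types in $F_k$ form a union of components, which whp contribute more than $k$ to $\chi$. There are only $\op(n)$ such vertices, so by \eqref{giant} whp none of these components is $\cC_1$.
\end{proof}

\begin{remark}
Part (i) contains \cite[Theorem 4.9]{JR}, which is the case $m=1$, $\ka_n=\ka$ and $\ess{T_\ka}=0$. It also explains the role of compactness. By Lemma~\ref{Less}, the kernel $\lambda\ka$ satisfies \eqref{U} when $\lambda\ess{T_\ka}<1$ and not when $\lambda\ess{T_\ka}>1$. So $T_\ka$ is compact exactly when \eqref{U} holds for all multiples of $\ka$.
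\end{remark}

\subsection{Kernels bounded from below}
A suitable lower bound on the entries forces large heavy components into the giant, and then no upper bound is needed. In the next theorem the numbers $\psi_i$ may depend on $n$. They may also be random, in which case they are chosen together with $A_n$, before the edges.

\begin{theorem}\label{Tbelow}
Let $\ka$ be irreducible and supercritical, and suppose that $a_{ij}\ge\psi_i\psi_j$ for $i\neq j$, where $0<\psi_i\le1$. Fix $M\ge1$ and put $d_i:=1\wedge n^{-1}\sum_{j\ne i}a_{ij}\one_{\{a_{ij}>M\}}$. If
\begin{equation}\label{L}
 \frac1n\sum_{i:\,\psi_i<\eps_n}\bigl(1+d_i\psi_i^{-m}\bigr)\pto0\qquad\text{whenever }\eps_n\to0,
\end{equation}
then $\hchi_m(G_n)\pto\hchi_m(\ka)$.
\end{theorem}

\begin{proof}
Let $n>M$ and $q_{ij}:=\min(a_{ij}/n,1)$. Write $G_n=H_n\cup L_n$ where, given $A_n$ and the $\psi_i$, all edges of both graphs are independent. The edge probabilities are $\ell_{ij}:=\min(q_{ij},M/n)$ in $L_n$ and $(q_{ij}-\ell_{ij})/(1-\ell_{ij})\le q_{ij}\one_{\{a_{ij}>M\}}$ in $H_n$. Then $\ell_{ij}\ge\psi_i\psi_j/n$, and $i$ meets an edge of $H_n$ with conditional probability at most $d_i$. By Theorem~\ref{Tmain} and Lemma~\ref{Ltame}, it suffices to show that the family $\cB_n$ of components of $H_n$ outside $\cC_1$ is $m$-tame.

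Write $\psi(S):=\sum_{i\in S}\psi_i$, and let $\cE_c$ be the event that $\psi(\cC_1)\ge cn$. By \eqref{L} and \eqref{giant}, $\liminf_n\P(\cE_c)\to1$ as $c\to0$. So we may fix $c>0$ and $K_n\to\infty$, and need only show that $\tau_{K_n}(\cB_n)\one_{\cE_c}\pto0$.

Condition on $A_n$, the $\psi_i$ and $H_n$, and let $B$ be a component of $H_n$. If $\cE_c$ holds and $B\in\cB_n$, then $G_n-B$ has a component $D$ with $\psi(D)\ge cn$ to which $B$ sends no edge of $L_n$. There are at most $1/c$ candidates for $D$, and the edges of $L_n$ meeting $B$ are independent of $G_n-B$. This event therefore has conditional probability at most $c^{-1}e^{-c\psi(B)}$. It remains to show that
\begin{equation}\label{goal}
 \frac1n\sum_{|B|>K_n}|B|^{m+1}e^{-c\psi(B)}\pto0,
\end{equation}
where the sum is over components of $H_n$.

Let $\eps_n:=K_n^{-1/2}$ and $B':=\{i\in B:\psi_i<\eps_n\}$. If $|B'|\le|B|/2$, then $\psi(B)\ge|B|^{1/2}/2$, so these components contribute at most $\sup_{k>K_n}k^me^{-c\sqrt k/2}=o(1)$. If $|B'|>|B|/2$, then H\"older's inequality gives
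\[
 |B|^{m+1}e^{-c\psi(B)}\le2^{m+1}\psi(B')^me^{-c\psi(B')}\sum_{i\in B'}\psi_i^{-m}\le C\sum_{i\in B'}\psi_i^{-m},
\]
with $C=C(c,m)$. Once $K_n\ge1$, every vertex appearing here meets an edge of $H_n$. So, given $A_n$ and the $\psi_i$, the expected contribution of these components is at most $Cn^{-1}\sum_{\psi_i<\eps_n}d_i\psi_i^{-m}$. Now \eqref{goal} follows from \eqref{L} and Markov's inequality.
\end{proof}

\begin{corollary}\label{Cbelow}
Let $\ka$ be irreducible and supercritical. Then $\hchi_m(G_n)\pto\hchi_m(\ka)$ in each of the following cases:
\begin{enumerate}
\item[(i)] the off-diagonal entries of the $A_n$ are bounded below by a positive constant;
\item[(ii)] $G_n=G(n,\ka)$ and $\ka(x,y)\ge\psi(x)\psi(y)$, where $0<\psi\le1$ and $\int\psi^{-m}\dd\mu<\infty$;
\item[(iii)] $G_n=G(n,\ka)$, $m=1$ and $\ka(x,y)=\varphi(x)\varphi(y)$ with $\varphi>0$, even if $\int\varphi^2\dd\mu=\infty$.
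\end{enumerate}
\end{corollary}

\begin{proof}
In (i), take the $\psi_i$ constant. In the i.i.d.\ case with $\psi_i=\psi(x_i)$, the expectation of the left side of \eqref{L} is at most $\int_{\{\psi<\eps_n\}}\bigl(1+\psi^{-m}(1\wedge T_\ka1)\bigr)\dd\mu$. The integrand is integrable in (ii). In (iii) it is bounded if we take $\psi=\varphi\wedge1$.
\end{proof}

\section{Examples}\label{Sex}

We first show that \cite[Theorem 4.9]{JR} needs some hypothesis beyond irreducibility. By \eqref{giant} we always have $\hchi(G_n)\le|\cC_2|=\op(n)$ for irreducible $\ka$, and the example shows that nothing better holds in general.

\begin{example}\label{Emain}
Let $c>1$ and $\omega(n)\to\infty$. We construct an irreducible kernel with $T_\ka1=c$ such that whp
\[
 \hchi(G(n,\ka))\ge n/\omega(n).
\]
Choose $2\le n_1<n_2<\cdots$ so that $\min(n,\omega(n))\ge8^k$ for all $n\ge n_k$. Let $\cS=\{1,2,\dots\}$ with $\mu\{k\}=2^{-k}$. Put $\eps_0:=0$ and $\eps_k:=n_{k+2}^{-2}$ for $k\ge1$, and set
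\[
 \ka(k,k+1)=\ka(k+1,k):=\eps_k,\qquad \ka(k,k):=2^kc-2\eps_{k-1}-\eps_k/2,
\]
all other values being $0$. This kernel is irreducible and $T_\ka1=c$. Thus $\bp$, with its types ignored, is the Galton--Watson process with $\Po(c)$ offspring. In particular, every $\hchi_m(\ka)$ is finite.

Given $n$, choose $k$ with $n_k\le n<n_{k+1}$, so that $k\to\infty$. The expected number of edges between type $k$ and the other types is at most $n\max(\eps_{k-1},\eps_k)\le1/n$. There are $(1+\op(1))n2^{-k}$ vertices of type $k$, where $n2^{-k}\ge n^{2/3}$, and they span an Erd\H os--R\'enyi graph with mean degree $c+\op(1)$. Hence $G(n,\ka)$ has a component of order $(\rho(\ka)+\op(1))n2^{-k}$. As this is $\op(n)$, whp it is not $\cC_1$. So whp $\hchi(G(n,\ka))\ge\frac12\rho(\ka)^2n4^{-k}\ge n8^{-k}\ge n/\omega(n)$.

Here $\ess{T_\ka}\le\norm{T_\ka}=c$, so the constant $1$ in Theorem~\ref{Tiid}(i) cannot be increased, even for $\ka_n=\ka$. Moreover, $\ka\in L^p$ for every $p<2$, whereas $\ka\in L^2$ would make $T_\ka$ compact.
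\end{example}

\begin{example}\label{Equarter}
The exponent in Theorem~\ref{Tsmall} is optimal. Let $N\to\infty$ with $N=o(n^{3/4})$, and put $a_{ij}=n/N$ for $i,j\le N$ and $a_{ij}=0$ otherwise. The ratio $\max a_{ij}/n^{1/4}$ may tend to infinity as slowly as we wish. The limit kernel is $0$, and $\chi(A_n)=\infty$. The graph consists of $G(N,1/N)$ and isolated vertices, and by Aldous \cite{Aldous} the squared component sizes of $G(N,1/N)$ sum to $O_{\mathrm p}(N^{4/3})=\op(n)$. Hence $\chi(G_n)\pto1=\chi(0)$.
\end{example}

\begin{example}\label{Ebelow}
The integral condition in Corollary~\ref{Cbelow}(ii) cannot be weakened for any $\psi$. Let $\mu$ be atomless, and let $0<\psi\le1$ with $\int\psi^{-m}\dd\mu=\infty$. We find a supercritical kernel $\ka(x,y)\ge\psi(x)\psi(y)$ for which $\hchi_m(\ka)<\infty$ but $\hchi_m(G(n,\ka))$ is not tight.

Let $\Lambda_j:=\{2^{-j-1}<\psi\le2^{-j}\}$, and let $j_0$ be a large constant. Divide the $j\ge j_0$ with $\mu(\Lambda_j)>0$ into finite blocks $J_1,J_2,\dots$ with $\sum_{j\in J_s}2^{jm}\mu(\Lambda_j)\ge s$. Choose $n_s\to\infty$ with $n_s\ge4^j$ and $n_s\mu(\Lambda_j)\ge2^j$ for all $j\in J_s$. For $j\in J_s$, cut $\Lambda_j$ into \emph{cells} with measures between $2^j/n_s$ and $2^{j+1}/n_s$. What remains of $\cS$ is one further cell, unless it is null. Put
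\[
 \ka(x,y):=\psi(x)\psi(y)+\sum_{\text{cells }P}\frac{3}{\mu(P)}\one_{P\times P}(x,y).
\]
Then $T_\ka1\le4$, and $\rho(x)>0.9$ by comparison with the $\Po(3)$ process. The dual process is thus dominated by the $\Po(0.4)$ process, and $\hchi_m(\ka)<\infty$.

Let $n=n_s$, let $P\subseteq\Lambda_j$ be a cell with $j\in J_s$, and put $N:=n\mu(P)\in[2^j,2^{j+1}]$. Call $P$ \emph{good} if the vertices with types in $P$ number at most $2N$, span a component of order at least $N/2$, and send no edge to other vertices. Edges inside $P$ have probability at least $3/N$, so if $j_0$ is large the first two conditions hold with probability at least $1/2$. Given them, the third has probability at least $(1-2^{-j}/n)^{2Nn}\ge e^{-8}$. So $P$ is good with probability at least $p:=e^{-8}/2$.

Let $Y^*$ be the sum of $2^{(j-1)(m+1)}/n$ over all these cells, and let $Y$ be the sum over the good ones. Then $Y^*\ge2^{-m-2}s$. Since $Y\le Y^*$ and $\E Y\ge pY^*$, we have $\P(Y\ge pY^*/2)\ge p/2$. The components in good cells have order at most $4\sqrt n$, so whp none is $\cC_1$, and then $\hchi_m(G(n,\ka))\ge Y$. This proves the claim.
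\end{example}

\begin{example}\label{Ehigher}
Finally, for $m>1$ compactness of $T_\ka$ does not imply convergence of $\hchi_m$. Choose $d_k\ge100$ with $8^{-k}d_k^{m-1}\to\infty$. Divide $[0,1]$ into a set $S_0$ of measure $1/2$ and sets $U_k$, $P_k$ for $k\ge1$, with
\[
 \mu(U_k\cup P_k)=2^{-k-1},\qquad \mu(U_k)=h_k:=8^{-k}d_k^{-2}.
\]
Let $\ka_k$ equal $d_k/\mu(P_k)$ between $U_k$ and $P_k$, and $0$ elsewhere. For an integer $r_k$ to be chosen, cut each of $U_k$ and $S_0$ into $r_k$ pieces of equal measure, and pair the pieces of $U_k$ with those of $S_0$. Let $\ka_k'$ equal $2d_kr_k$ between paired pieces, and $0$ elsewhere. Put
\[
 \ka:=6\cdot\one_{S_0\times S_0}+\sum_k(\ka_k+\ka_k').
\]
This kernel is irreducible and supercritical. The operators with kernels $\ka_k$ and $\ka_k'$ have finite rank, and norms $d_k(h_k/\mu(P_k))^{1/2}$ and $d_k(2h_k)^{1/2}$, which are $O(2^{-k})$. So $T_\ka$ is compact.

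A particle in $U_k$ has on average $d_k$ children in each of $P_k$ and $S_0$. Hence $1-\rho\le0.1$ on $S_0$ and $1-\rho\le e^{-0.9d_k}$ on $U_k$. Let $f:=e^{0.3d_k}$ on $U_k$ and $f:=1.1$ elsewhere. Then $\hT(f-1)$ is at most $0.2d_k$ on $U_k$ and at most $0.04$ elsewhere, so $1.01\exp(\hT(f-1))\le f$. By induction on the number of generations, the size $Z$ of the dual process started at $x$ satisfies $\E1.01^Z\le f(x)$. Since $(1-\rho)f$ is bounded, $\hchi_m(\ka)<\infty$.

In the process with kernel $\ka_k$, the root lies in $P_k$ and has a child with probability at least $d_kh_k/2$, and that child has $\Po(d_k)$ children. So $\chi_m(\ka_k)\ge d_k^{m+1}h_k/2\to\infty$. By Lemma~\ref{Ltame} we can choose $n_k\to\infty$ with $\chi_m(G(n_k,\ka_k))\pto\infty$ as $k\to\infty$. Now take $r_k:=n_k^3$. With probability $1-O(1/n_k)$, no two of the $n_k$ types lie in paired pieces of $U_k$ and $S_0$. In that case the vertices with types in $U_k\cup P_k$ form a union of components of $G(n_k,\ka)$, and there are only $\op(n_k)$ of these vertices. Thus whp $\hchi_m(G(n_k,\ka))\ge\chi_m(G(n_k,\ka_k))-1$, which tends to infinity in probability.
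\end{example}

\end{document}
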